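\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\underline\beta}

\title{Universality of the critical cooling rate\\ in simulated annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the critical cooling rate of simulated annealing does not depend on the Markov dynamics. No Gibbs-preserving process can beat it without tunnelling through the energy barriers, and a local minorization condition is enough to reach it. This covers H\"ormander diffusions and the zig-zag, bouncy particle and linear Boltzmann processes in any dimension. For analytic diffusions, we determine the critical rate when the bracket condition is assumed at only one point.
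\end{abstract}

\section{Main results}

Let $U$ be a confining potential on $\R^d$. The kinetic annealing is the process
\begin{equation}\label{EqKin}
\dd X_t=Y_t\,\dd t,\qquad \dd Y_t=-\na U(X_t)\,\dd t-Y_t\,\dd t+\sqrt{2\eps_t}\,\dd B_t,
\end{equation}
where the temperature $\eps_t$ decreases to zero. One hopes that $U(X_t)$ converges to $\min U$. For the Metropolis chain and the overdamped Langevin diffusion, the schedule $\eps_t=E/\ln t$ succeeds if $E$ is larger than the critical depth $E_*$ of $U$, and fails if it is smaller \cite{Hajek,HKS,Miclo}.

Monmarch\'e \cite{M18} proved by hypocoercive methods that slow logarithmic schedules also succeed for kinetic Langevin diffusions. He predicted, on heuristic grounds, that the threshold has nothing to do with the dynamics: every reasonable Markov process which samples the Gibbs law should obey the same Arrhenius law, and none should tolerate faster cooling.

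This prediction has since been examined one process at a time. The threshold for \eqref{EqKin} was obtained for general potentials in \cite{JM}. Convergence under slow cooling was proved for the generalized Langevin equation in \cite{CKP}, and for the third-order one in \cite{WZ}. For velocity jump processes the threshold is known in dimension one \cite{M16}. In higher dimension, to our knowledge, only sufficient conditions with a non-sharp constant are available \cite{M16,DGM}. Our aim is to prove the prediction in general.

\bigskip

Let $\Z$ be a smooth manifold, not necessarily connected, and $m$ a measure on $\Z$ with a smooth positive density. The \emph{energy} $H$ is a continuous function on $\Z$ with compact sublevel sets and $\min H=0$. We write $\rho_\beta=e^{-\beta H}m$, and we suppose that $\rho_{\ub}$ is finite for some $\ub>0$. A \emph{schedule} is a continuous non-decreasing function $t\mapsto\beta_t=1/\eps_t$ with values in $(\ub,\infty)$.

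A \emph{Gibbs dynamics} associates to each schedule a non-explosive c\`adl\`ag inhomogeneous Markov process $Z$ on $\Z$ such that, for $s\le t$ and $f\ge0$,
\begin{equation}\label{EqJ}
\int\E_{s,z}\big[f(Z_t)e^{-W_{s,t}}\big]\,\rho_{\beta_s}(\dd z)=\int f\,\dd\rho_{\beta_t},
\qquad W_{s,t}=\int_s^tH(Z_u)\,\dd\beta_u .
\end{equation}
This is Jarzynski's identity \cite{Jar}. For a constant schedule it says that $\rho_\beta$ is invariant. Conversely, it follows from this invariance whenever the process depends continuously on the schedule (Section \ref{SecBasic}).

For an open set $\Omega\subset\Z$ and $z\in\Omega$, let
\[
d_\Omega(z)=\sup_{a>0}\ \inf_\gamma\ \max_\gamma H-H(z),\qquad E_*(\Omega)=\sup_\Omega d_\Omega ,
\]
where $\gamma$ runs over the continuous paths in $\Omega$ from $z$ to $\{H<a\}$, and $\inf\emptyset=\infty$. We write $d(z)=d_\Z(z)$ and
\[
E_*=E_*(\Z),\qquad \alpha_*=\inf\{H(z)/d(z)\ :\ d(z)>0\}.
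\]
Thus $E_*$ is Hajek's constant, the largest depth of a well with no global minimum, and $\alpha_*$ is the exponent found by Catoni \cite{Catoni} for finite chains. If $H(x,y)$ is $U(x)$ or $U(x)+|y|^2/2$, then $H$ and $U$ have the same constants.

We use two assumptions, one for each direction. In both, the meaning of ``$\beta_s$ large enough'' must not depend on the schedule.

\begin{hyp}[no tunnelling]\label{H1}
Let $0<a<h<h'$. Let $A'$ be the set of points of $\{H\le h\}$ which can be joined to $\{H<a\}$ by a path in $\{H<h'\}$, and let $A=\{H\le h\}\setminus A'$. For all $\delta,R>0$, if $\beta_s$ is large enough, $t-s\le e^{-\delta\beta_s}$ and $\beta_t\le\beta_s+1$, then
\[
\sup_{z\in A}\PP_{s,z}\big(Z\text{ visits }A'\text{ during }[s,t]\big)\le e^{-R\beta_s}.
\]
\end{hyp}

This only forbids crossing a barrier in an exponentially short time.

Say that an open set $O$ is \emph{$(p,\tau,R)$-small at time $s$} if there is a measure $\nu$ of mass at least $p$ such that
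\[
\PP_{s,z}\Big(Z_{s+\tau}\in\cdot\ ,\ \sup_{s\le u\le s+\tau}H(Z_u)\le R\Big)\ge\nu\qquad\text{for all }z\in O .
\]

\begin{hyp}[small sets]\label{H2}
For all $z\in\Z$ and $\delta>0$, there are $\tau,R>0$ and a neighbourhood $O$ of $z$ which is $(e^{-\delta\beta_s},\tau,R)$-small at time $s$ whenever $\beta_s$ is large enough and $\beta_{s+\tau}\le\beta_s+1$.
\end{hyp}

The first theorem says that no dynamics does better than the Metropolis chain.

\begin{thm}\label{T1}
Consider a Gibbs dynamics which satisfies Assumption \ref{H1}, and an initial law with a positive density.
\begin{enumerate}[(a)]
\item If $\int_0^\infty e^{-E\beta_t}\dd t<\infty$ for some $0<E<E_*$, there is $a>0$ such that, with positive probability, $H(Z_t)\ge a$ for all large $t$.
\item Suppose that the initial law dominates a positive multiple of $\rho_{\ub}$, and let $\alpha>\alpha_*$. There are $a,T_0>0$ such that, for all $T\ge T_0$ and all schedules,
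\[
\PP(H(Z_T)\ge a)\ge T^{-\alpha}.
\]
\item For constant schedules $\beta$ and $0<E<E_*$, there is $a>0$ such that
\[
\liminf_{\beta\to\infty}\PP\big(H(Z_t)\ge a\text{ for all }t\le e^{E\beta}\big)>0 .
\]
\end{enumerate}
\end{thm}

The second one says that no dynamics with small sets does worse.

\begin{thm}\label{T2}
Consider a Gibbs dynamics which satisfies Assumption \ref{H2}, an initial law with a density, and $a>0$.
\begin{enumerate}[(a)]
\item If $\beta_t\to\infty$ and $\int_0^\infty e^{-E\beta_t}\dd t=\infty$ for some $E>E_*$, then
\[
\PP(H(Z_t)\ge a)\underset{t\to\infty}\longrightarrow0 .
\]
\item Suppose that the initial density is bounded with compact support, and let $0<\alpha<\alpha_*$. If $\eta>0$ is small enough, the schedule $\beta_t=\big(\eta+\frac t{\eta T}\big)\ln T$ gives $\PP(H(Z_T)\ge a)\le T^{-\alpha}$ for all large $T$.
\item For constant schedules $\beta$ and $E>E_*$, $\PP(H(Z_{e^{E\beta}})\ge a)\to0$ as $\beta\to\infty$.
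\end{enumerate}
\end{thm}

We turn to diffusions. Suppose that $H$ is smooth and, for smooth vector fields $V_0,\dots,V_r,\widetilde V$, consider
\begin{equation}\label{EqDiff}
\dd Z_t=(V_0+\eps_t\widetilde V)(Z_t)\,\dd t+\sqrt{2\eps_t}\sum_{j=1}^rV_j(Z_t)\circ\dd B^j_t,
\end{equation}
with generator $L_\eps=V_0+\eps\widetilde V+\eps\sum_{j\ge1}V_j^2$. We call it a \emph{Gibbs diffusion} if, for all $\eps<1/\ub$,
\[
\int L_\eps f\,\dd\rho_{1/\eps}=0\quad\text{for all }f\in\mathcal C^\infty_c(\Z),\qquad L_\eps H\le C(1+H).
\]
For a word $I=(i_1,\dots,i_k)\in\{0,\dots,r\}^k$, possibly empty, and $1\le j\le r$, let $V_{I,j}=[V_{i_1},[\dots,[V_{i_k},V_j]\dots]]$. From now on, $\Omega$ is the open set where these brackets span the tangent space.

\begin{thm}\label{T3}
A Gibbs diffusion is a Gibbs dynamics, and it satisfies Assumption \ref{H1}.
\begin{enumerate}[(a)]
\item If $\Omega=\Z$, it satisfies Assumption \ref{H2}.
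\item Suppose that $\Z$ is connected and real-analytic, that $V_0,\dots,V_r$ are analytic, that $\widetilde V=\sum_{j\ge1}c_jV_j$ for smooth functions $c_j$, and that $\Omega\ne\emptyset$. Let the initial law have a positive density.
\begin{itemize}
\item If $\beta$ is $\mathcal C^1$, $\beta_t\to\infty$, and $\beta_t'\le1/(Et)$ for large $t$ with $E>E_*(\Omega)$, then $H(Z_t)\to0$ in probability.
\item If $\int_0^\infty e^{-E\beta_t}\dd t<\infty$ for some $0<E<E_*(\Omega)$, then $\liminf H(Z_t)>0$ with positive probability.
\end{itemize}
If $\Z\setminus\Omega$ has codimension at least two, then $E_*(\Omega)=E_*$.
\end{enumerate}
\end{thm}

\subsection{Organization of the paper}

Sections \ref{SecRem} and \ref{SecEx} contain remarks and examples, and Section \ref{SecSketch} explains the strategy. In Section \ref{SecPrelim} we introduce a pathwise free energy and use it to trap the process in a well. In Section \ref{SecDiss} we turn small sets into a dissipation estimate. The assumptions are checked for degenerate processes in Section \ref{SecSmall}, and the theorems are proved in Section \ref{SecConc}.

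\subsection{Remarks on the theorems}\label{SecRem}

\begin{itemize}
\item Theorem \ref{T1} requires no ergodicity. The heuristic of \cite{M18} relies on nearly independent attempts to escape from a well, but the proof does not.

\item Theorem \ref{T2} requires no Lyapunov function, no non-degeneracy of the critical points and no bound on $\beta_t'$. The finiteness of $\rho_{\ub}$ is the growth condition used in \cite{FT} for the overdamped diffusion.

\item Sharp spectral asymptotics at a fixed low temperature are known for large classes of hypoelliptic operators \cite{HHS,BLM}. They assume a Morse energy and conditions on the noiseless flow. In Theorem \ref{T3} this flow may have undamped invariant sets, and in part (b) the process may fail to be hypoelliptic at the minima.

\item One cannot replace $E_*(\Omega)$ by $E_*$ in general. On the circle, take a double well $U$ with passes of different heights, and $L_\eps f=\eps(g^2f')'-g^2U'f'$. If $g$ and $U$ are analytic and $g$ vanishes only at the lower pass, then $\Omega$ is the complement of that point, and the threshold is set by the higher pass.

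\item The critical case $E=E_*$ is left aside. It cannot be universal, because our assumptions tolerate changes of speed by powers of $\beta$. We do not treat the gradient descent with memory, whose equilibrium is not a Gibbs law, nor the general velocity variance of \cite{M18}. We give no convergence rate for logarithmic schedules.

\item Several tools are borrowed. The weight in \eqref{EqJ} is that of \cite{Jar} and of annealed importance sampling \cite{Neal}. The dissipation in Section \ref{SecDiss} is the Dirichlet form of Fill's multiplicative reversibilization \cite{Fill}, and we bound it by a path argument as in \cite{HKS}. Lemma \ref{LemHor} is a small-noise relative of the estimates of Kusuoka and Stroock \cite{KS}. The use of submersions for jump processes follows \cite{BLMZ,BRZ}. Hypoelliptic annealing on compact homogeneous spaces was studied in \cite{BHT}.
\end{itemize}

\subsection{Examples}\label{SecEx}

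Here $U$ is smooth on $\R^d$, tends to $+\infty$ at infinity, and satisfies $\min U=0$ and $\int e^{-\ub U}<\infty$. Theorem \ref{T3}(a) applies to \eqref{EqKin} and to the third-order Langevin diffusion. It does not apply to the following three piecewise deterministic processes.

\begin{itemize}
\item The \emph{zig-zag process} on $\R^d\times\{-1,1\}^d$, with $H=U(x)$. Here $\dot x=y$, and $y_i$ changes sign at rate $\beta_t(y_i\partial_iU)_+$. There is no refreshment.
\item The \emph{bouncy particle process} on $\R^d\times\mathbb S^{d-1}$, with $H=U(x)$. Here $\dot x=y$, and $y$ is reflected in $\na U(x)^\perp$ at rate $\beta_t(y\cdot\na U)_+$. It is also redrawn uniformly at a constant positive rate.
\item The \emph{linear Boltzmann process}, or randomized Hamiltonian Monte Carlo, on $\R^{2d}$, with $H=U(x)+|y|^2/2$. It follows the Hamiltonian flow, and $y$ is redrawn from $\mathcal N(0,\eps_tI)$ at a constant positive rate.
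\end{itemize}

\begin{prop}\label{PropPDMP}
These three processes are Gibbs dynamics and satisfy Assumptions \ref{H1} and \ref{H2}. In particular their annealing threshold is $E_*$ in every dimension.
\end{prop}

Theorem \ref{T3}(b) allows one to cool a system through a small part of it. Write $x=(x',x'')\in\R^k\times\R^{d-k}$, let $\Pi$ be the projection on the first $k$ coordinates, and consider
\begin{equation}\label{EqPartial}
\dd X_t=Y_t\,\dd t,\qquad \dd Y_t=-\na U(X_t)\,\dd t-\Pi Y_t\,\dd t+\sqrt{2\eps_t}\,\Pi\,\dd B_t .
\end{equation}

\begin{cor}\label{CorPartial}
Let $U$ be analytic. Suppose that, for one value of $x''$, the only $\xi\in\R^{d-k}$ such that $(\xi\cdot\na_{x''})\na_{x'}U(\cdot,x'')\equiv0$ is $\xi=0$. Start \eqref{EqPartial} from a positive density, with $\eps_t=E/\ln t$ for large $t$. Then $U(X_t)+|Y_t|^2/2$ tends to $0$ in probability if $E>E_*$, and does not if $E<E_*$.
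\end{cor}

For $d=2$ and $k=1$, the condition only excludes the potentials $U_1(x_1)+U_2(x_2)$.

As a second example, take $N$ particles in $\R^3$ with $U=\sum_i|x_i|^2+\sum_{i<j}w(x_i-x_j)$ up to a constant, where $w\not\equiv0$ is even, analytic, bounded and integrable. Let the friction and the noise act on the first particle only. After a Fourier transform, the equation for $\xi$ says that $\sum_{j\ge2}(q\cdot\xi_j)e^{-iq\cdot x_j}$ vanishes for $q$ in an open set. If the $x_j$ are distinct, this forces $\xi=0$. So cooling one particle gives the same threshold as cooling all of them. For $N\ge3$, the bracket condition fails on the invariant set $\{x_2=x_3,\ y_2=y_3\}$.

\section{Sketch of the proof}\label{SecSketch}

The usual proofs differentiate an entropy of the law of $Z_t$ with respect to the current Gibbs law. The derivative of the temperature then has to be controlled by moment estimates. The dissipation has to be made coercive by commutator computations, which are specific to each generator. We avoid both steps.

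\subsection{The role of the schedule}

Up to an initial term, let $F_t=W_{0,t}/\beta_t$. This is the average of the past energies in the clock $\beta$, and we call it the free energy. By \eqref{EqJ}, the energy exceeds $F_t$ only by amounts of order $1/\beta_t$. Since $\dd F=(H-F)\,\dd\beta/\beta$ and $\beta^{-2}$ is integrable, $F$ is almost non-increasing.

This has two consequences. A process at the bottom of a well reaches the top of a barrier of height $D$ at a rate at most $e^{-(D-o(1))\beta}$, which gives Theorem \ref{T1}. And if the law is once below $e^{a\beta}\rho_\beta$ with $a$ small, the energy stays small in probability for ever. For Theorem \ref{T2}(a), it is thus enough to find one good time.

\subsection{The role of the dynamics}

The density with respect to $\rho_{\beta_t}$ of the law weighted by $e^{-W}$ evolves by a contraction of $L^2$, with no error term. The loss of norm controls the oscillation of the density on every small set. Chaining small sets along optimal paths, we find that the part of the density above $e^{a\beta}$ disappears at rate $e^{-(E_*+o(1))\beta}$.

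In Theorem \ref{T3}(b), the small sets shrink near $\Z\setminus\Omega$. By \L ojasiewicz's inequality, chains of sub-exponential cost still exist outside a set of exponentially small volume. The process cannot stay in that set: its energy would then be well below $F$, and $F$ would decrease without bound.

\section{Preliminary considerations}\label{SecPrelim}

We replace $m$ by $\rho_{\ub}/\rho_{\ub}(\Z)$ and $\beta$ by $\beta-\ub$. This affects neither \eqref{EqJ} nor the assumptions. So in all the proofs,
\[
m(\Z)=1,\qquad\beta_t>0,\qquad\rho_\beta\le m,\qquad\rho_\beta(H\ge R)\le e^{-R\beta},
\]
and $\eps_t=1/(\beta_t+\ub)$. Constants $c,C>0$ may change from line to line and do not depend on $\beta$. We allow initial measures of mass less than one, and still write $\PP$ and $\E$.

\subsection{The free energy of a path}

\begin{lem}\label{LemF}
Start a Gibbs dynamics at time $s$ from a measure of mass at most one which is bounded by $e^{h\beta_s}\rho_{\beta_s}$, with $h\ge0$. For $t\ge s$, let $F_t=(h\beta_s+W_{s,t})/\beta_t$.
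\begin{enumerate}[(i)]
\item For $f\ge0$, $\E[f(Z_t)e^{-\beta_tF_t}]\le\int f\,\dd\rho_{\beta_t}$. In particular $\PP(Z_t\in\cdot\,,\ F_t\le w)\le e^{w\beta_t}\rho_{\beta_t}$.
\item For $x>0$, $\PP(\sup_{t\ge s}F_t>h+x)\le2e^{-x\beta_s}$.
\item If $\beta_t\le\beta_s+1$ and $R>0$, then $\PP(W_{s,t}>R)\le e^{(h-R)\beta_s}$.
\item Almost surely, $F_t$ converges and $\int_s^\infty|H(Z_t)-F_t|\,\dd\beta_t/\beta_t<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Point (i) is a rewriting of \eqref{EqJ}. Set $\xi_t=\beta_t(H(Z_t)-F_t)$. Applying (i) to $f=e^{\beta_tH}$, and differentiating $F$, we get
\[
\E e^{\xi_t}\le1,\qquad F_t=h+\int_s^t\xi_u\frac{\dd\beta_u}{\beta_u^2}.
\]
The measure $\beta_s\,\dd\beta_u/\beta_u^2$ on $[s,\infty)$ has mass at most one. By Jensen's inequality for the convex function $e^x-1$, which vanishes at $0$,
\[
\E\exp\Big(\beta_s\int_s^\infty(\xi_u)_+\frac{\dd\beta_u}{\beta_u^2}\Big)\le1+\int_s^\infty\E e^{\xi_u}\,\frac{\beta_s\,\dd\beta_u}{\beta_u^2}\le2 .
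\]
This gives (ii). It also shows that the increasing part of $F$ is finite. Since $F\ge0$, its total variation is finite, which is (iv).

For (iii), we may suppose that $\beta_t>\beta_s$. The average of $\xi_u$ over $[s,t]$ for the measure $\dd\beta_u/\beta_u^2$ is
\[
\bar\xi=\frac{F_t-h}{1/\beta_s-1/\beta_t}=\beta_s\Big(\frac{W_{s,t}}{\beta_t-\beta_s}-h\Big)\ge\beta_s(W_{s,t}-h),
\]
and $\E e^{\bar\xi}\le1$ by Jensen's inequality.
\end{proof}

\subsection{Trapping in a well}

\begin{lem}\label{LemTrap}
Consider a Gibbs dynamics which satisfies Assumption \ref{H1}. Let $z\in\Z$ and $D,\delta>0$ with $D+6\delta<d(z)$. Let $O$ be a connected open neighbourhood of $z$ on which $|H-H(z)|\le\delta$. There are $a,C>0$ such that $H\ge a$ on $O$ and, if $\beta_s$ is large enough and $Z_s$ has law $m(\cdot\,|\,O)$, then for all $T>s$,
\[
\PP\big(H(Z_t)<a\text{ for some }t\in[s,T]\big)\le Ce^{-\delta\beta_s}\Big(1+\int_s^Te^{-D\beta_t}\dd t\Big).
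\]
\end{lem}

\begin{proof}
Let $h=H(z)+D+5\delta$ and $h'=h+\delta$. For $a$ small enough, the set $A$ of Assumption \ref{H1} contains $z$, hence $O$. As $\{H<a\}\subset A'$, it suffices to bound the probability of visiting $A'$.

For $\beta_s$ large, $m(\cdot\,|\,O)\le e^{(H(z)+2\delta)\beta_s}\rho_{\beta_s}$. By Lemma \ref{LemF}, the event $G=\{\sup_t F_t\le H(z)+3\delta\}$ satisfies
\[
\PP(G^c)\le2e^{-\delta\beta_s},\qquad\PP\big(G,\ H(Z_t)>h\big)\le e^{-(D+2\delta)\beta_t}\quad\text{for all }t\ge s .
\]
Let $t_0=s$. Let $t_{k+1}$ be the smallest of $t_k+e^{-\delta\beta_{t_k}}$, the first time when $\beta=\beta_{t_k}+1$, and $T$. This sequence reaches $T$ in finitely many steps. If the process visits $A'$ during $[s,T]$, there is $k$ with $t_k<T$ such that either $H(Z_{t_k})>h$, or $Z_{t_k}\in A$ and $A'$ is visited during $[t_k,t_{k+1}]$. By Assumption \ref{H1}, the probability of a visit is therefore at most
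\[
2e^{-\delta\beta_s}+2\sum_{t_k<T}e^{-(D+2\delta)\beta_{t_k}} .
\]
If $t_{k+1}=t_k+e^{-\delta\beta_{t_k}}$, the $k$-th term of the sum is at most $e^De^{-\delta\beta_s}\int_{t_k}^{t_{k+1}}e^{-D\beta_t}\dd t$. At each of the other steps, except perhaps the last one, $\beta$ increases by one. These steps contribute at most $Ce^{-\delta\beta_s}$.
\end{proof}

\section{Dissipation from small sets}\label{SecDiss}

In this section we consider a general Gibbs dynamics.

\subsection{A local Poincar\'e inequality}

Let $Q_{s,t}(z,\cdot)=\E_{s,z}[e^{-W_{s,t}};Z_t\in\cdot\,]$. These kernels have mass at most one, and \eqref{EqJ} reads $\rho_{\beta_s}Q_{s,t}=\rho_{\beta_t}$. For a bounded $f$, let $Q^*_{s,t}f$ be the density of $(f\rho_{\beta_s})Q_{s,t}$ with respect to $\rho_{\beta_t}$. The operators $Q^*$ preserve positivity and constants, and $Q^*_{s,t}=Q^*_{u,t}Q^*_{s,u}$. Write $\|\cdot\|_t$ for the norm of $L^2(\rho_{\beta_t})$. Expanding the square gives
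\begin{equation}\label{EqDiss}
\iint\big(f(z)-Q^*_{s,t}f(z')\big)^2Q_{s,t}(z,\dd z')\,\rho_{\beta_s}(\dd z)\ \le\ \|f\|_s^2-\|Q^*_{s,t}f\|_t^2\ =:\ \D_{s,t}(f).
\end{equation}
So the $Q^*$ are contractions, and $\D_{s,t}(f)$ is non-decreasing in $t$.

\begin{lem}\label{LemChain}
Let $\beta_t\le\beta_s+1$ and let $f$ be bounded. For $0\le i\le k$, let $O_i\subset\{H\le h\}$ be $(p,\tau_i,R)$-small at time $s$, with $\tau_i\le t-s$. Suppose that $m(O_{i-1}\cap O_i)\ge v$ for $1\le i\le k$, and $m(O_k\cap\{f=0\})\ge v$, where $v>0$. Then
\[
\int_{O_0}f^2\,\dd m\le\frac{10(k+1)^2e^R}{pv}\,e^{h\beta_s}\,\D_{s,t}(f).
\]
\end{lem}

\begin{proof}
Let $\nu_i$ be the measure associated to $O_i$. Then $Q_{s,s+\tau_i}(z,\cdot)\ge e^{-R}\nu_i$ on $O_i$, so that $\nu_i\ll m$ by \eqref{EqJ}. Let $b_i$ be the average of $Q^*_{s,s+\tau_i}f$ for $\nu_i$. By \eqref{EqDiss} and Jensen's inequality,
\[
\int_{O_i}(f-b_i)^2\dd m\le B:=e^Rp^{-1}e^{h\beta_s}\D_{s,t}(f).
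\]
Hence $|b_i-b_{i-1}|\le2\sqrt{B/v}$ and $|b_k|\le\sqrt{B/v}$. It follows that $b_0^2\le4(k+1)^2B/v$, and we conclude with $\int_{O_0}f^2\dd m\le2B+2b_0^2$.
\end{proof}

\begin{lem}\label{LemPath}
Under Assumption \ref{H2}, let $a,R>0$ and $D>\sup\{d(z):H(z)\le R\}$. There is $\tau>0$ such that, if $\beta=\beta_s$ is large enough and $\beta_{s+\tau}\le\beta+1$, every bounded $f$ with $\rho_\beta(f\ne0)\le e^{-a\beta}$ satisfies
\[
\int_{\{H\le R\}}f^2\,\dd\rho_\beta\le e^{D\beta}\,\D_{s,s+\tau}(f).
\]
\end{lem}

\begin{proof}
Let $\delta>0$ and $H(z)\le R$. Take a path from $z$ to $\{H<a/2\}$ along which $H\le H(z)+d(z)+\delta$. Cover it with neighbourhoods given by Assumption \ref{H2}, reduced so that $H$ oscillates by at most $\delta$ on each. We get a chain $O_0\ni z,\ O_1,\dots,O_k\subset\{H<a/2\}$ in which consecutive sets meet. It does not depend on $\beta$ or $f$. Since $m(O_k\cap\{f\ne0\})\le e^{-a\beta/2}$, Lemma \ref{LemChain} applies with a constant $v$. For some $\tau$, it gives
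\[
\int_{O_0}f^2\,\dd\rho_\beta\le e^{-(H(z)-\delta)\beta}\int_{O_0}f^2\,\dd m\le Ce^{(d(z)+4\delta)\beta}\,\D_{s,s+\tau}(f).
\]
Cover $\{H\le R\}$ by finitely many such sets $O_0$, with $\delta$ small enough.
\end{proof}

\subsection{Relaxation at an almost constant temperature}

Start the process at time $s$ from a measure $g_s\rho_{\beta_s}$ of mass at most one, with $g_s\le M$. For a level $\ell\ge1$ and $t\ge s$, set
\begin{equation}\label{EqN}
g_t=Q^*_{s,t}g_s,\qquad f_t=(g_t-\ell)_+,\qquad N(t)=\|f_t\|_t^2 .
\end{equation}
Then $g_t\le M$ and $\int g_t\,\dd\rho_{\beta_t}\le1$. By positivity, $f_u\le Q^*_{t,u}f_t$ for $u\ge t$. Therefore
\begin{equation}\label{EqNprop}
\rho_{\beta_t}(f_t\ne0)\le1/\ell,\qquad N(s)\le M,\qquad0\le\D_{t,u}(f_t)\le N(t)-N(u).
\end{equation}
If $\beta_t\le\beta_s+1$, Lemma \ref{LemF}(iii) removes the weight: for every Borel set $S$ and $R>0$,
\begin{equation}\label{EqUnweight}
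\PP(Z_t\in S)\le e^R\int_Sg_t\,\dd\rho_{\beta_t}+Me^{-R\beta_s}.
\end{equation}

\begin{prop}\label{PropRelax}
Under Assumption \ref{H2}, let $a,R>0$ and $D>\sup\{d(z):H(z)\le R\}$. Suppose that $\beta=\beta_s$ is large enough, $\beta_t\le\beta+1$ and $t-s\ge e^{D\beta}$. Start at time $s$ from a measure of mass at most one which is bounded by $M\rho_\beta$, with $M\ge1$. Then the law of $Z_t$ is the sum of a measure bounded by $e^{a\beta}\rho_{\beta_t}$ and a measure of mass at most $CM^2e^{-R\beta}$.
\end{prop}

\begin{proof}
Take $\ell=e^{a\beta/2}$ in \eqref{EqN}, and set $b=M^2e^{-R\beta}$. Apply Lemma \ref{LemPath} with $a/3$ in place of $a$, and with some admissible $D'<D$. By \eqref{EqNprop}, for $s\le u\le t-\tau$,
\[
N(u)\le e^{D'\beta}\big(N(u)-N(u+\tau)\big)+b .
\]
In other words, $N(u+\tau)-b\le(1-e^{-D'\beta})(N(u)-b)$. Iterating, for $\beta$ large,
\[
N(t)\le b+M\exp\big(-e^{-D'\beta}\lfloor e^{D\beta}/\tau\rfloor\big)\le2b .
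\]
Now $g_t\le2\ell+f_t^2$. So \eqref{EqUnweight} gives $\PP(Z_t\in S)\le2\ell e^R\rho_{\beta_t}(S)+(2e^R+1)b$ for every $S$, and $2\ell e^R\le e^{a\beta}$ for $\beta$ large.
\end{proof}

\section{Small sets for degenerate processes}\label{SecSmall}

\subsection{Jarzynski's identity and Assumption \ref{H1}}\label{SecBasic}

A Gibbs diffusion does not explode, because $L_\eps H\le C(1+H)$. At a fixed temperature its martingale problem is well posed, so the infinitesimally invariant measure $\rho_\beta$ is invariant (Echeverr\'ia's theorem, \cite[Theorem 4.9.17]{EK}). For the three jump processes, non-explosion and invariance are classical; see \cite{BRZ,DGM} for the first two.

If $\beta$ is a step function, \eqref{EqJ} follows by induction. Indeed, the dynamics preserves $\rho_\beta$ between two steps, and at a step from $\beta$ to $\beta'$ the weight turns $\rho_\beta$ into $\rho_{\beta'}$. Now approximate a schedule uniformly on $[s,t]$ by step functions. The diffusions converge uniformly in probability. The jump processes can be coupled so as to coincide with a probability tending to one. As the weights are bounded by $1$, \eqref{EqJ} passes to the limit for bounded continuous $f$, hence for all $f\ge0$.

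We turn to Assumption \ref{H1}. To go from $A$ to $A'$, a diffusion must reach the level $h'$. Below that level, $H(Z_t)$ has bounded drift and diffusion coefficients. By the exponential martingale inequality, the probability of doing so within a time $e^{-\delta\beta_s}$ is at most $C\exp(-ce^{\delta\beta_s})$.

For the jump processes, a point $(x,y)$ of $\{H\le h\}$ lies in $A'$ if and only if $x$ can be joined to $\{U<a\}$ in $\{U<h'\}$. So $A$ and $A'$ project onto disjoint compact subsets of $\R^d$, and the crossing requires a speed at least $ce^{\delta\beta_s}$. This is impossible for the first two processes when $\beta_s$ is large. For the third one, the energy is at most $h$ plus the sum of the kinetic energies drawn during $[s,s+1]$. This sum has a bounded exponential moment, which concludes.

\subsection{Jump processes}

All our small sets come from the following form of the inverse function theorem.

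\begin{lem}\label{LemSub}
Let $\Phi:B(z,r_0)\times B(0,r_0)\subset\R^n\times\R^q\to\R^n$ have derivatives of order one and two bounded by $C_0$. Suppose that $|\partial_u\Phi(z,0)^T\xi|\ge\gamma|\xi|$ for all $\xi$, with $0<\gamma\le1$. There is $c=c(n,q,r_0,C_0)>0$ such that, for $|z'-z|\le c\gamma^2$, the image of the Lebesgue measure by $\Phi(z',\cdot)$ dominates $c\gamma^{2(q-n)}$ times the Lebesgue measure on $B(\Phi(z,0),c\gamma^2)$.
\end{lem}

\begin{proof}
Decompose $u=(u',u'')$ orthogonally, with $u''$ in the kernel of $\partial_u\Phi(z,0)$. If $|z'-z|$, $|u''|$ and $|y-\Phi(z,0)|$ are at most $c\gamma^2$, the contraction principle gives a solution $u'$ of $\Phi(z',u',u'')=y$ in a ball of radius $c'\gamma$. The Jacobian in $u'$ is bounded above. Apply the area formula and integrate in $u''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropPDMP}]
It remains to check Assumption \ref{H2}. Fix $z=(x,y)$ and $\delta\in(0,1)$, and write $\beta=\beta_s$. In each case we describe a family of trajectories of duration $\tau$ with a parameter $u$. The density of $u$ will be at least $ce^{-\delta\beta}$ on a fixed ball, for all starting points close to $z$. The final state will be a submersion in $u$ which does not depend on $\beta$. Lemma \ref{LemSub} then concludes, since $\delta$ is arbitrary.

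\emph{Linear Boltzmann.} Take exactly two refreshments, at times $t_1<t_2$, with velocities $y_1,y_2$ such that $|y_i|^2\le\delta$, and let $u=(t_1,t_2,y_1,y_2)$. If $\tau$ is small, the position at time $t_2$ is a local diffeomorphism of $y_1$. Hence the final state is a local diffeomorphism of $(y_1,y_2)$.

\emph{Bouncy particle.} Take two refreshments and no reflection, with the same parameter $u$. Avoiding reflections costs a factor $e^{-C\tau(\beta+1)}$, which is at least $ce^{-\delta\beta}$ for $\tau$ small. The final state is
\[
\big(x+t_1y+(t_2-t_1)y_1+(\tau-t_2)y_2,\ y_2\big).
\]
At $y_1=-y$, this is a submersion in $(t_1,y_1,y_2)$.

\emph{Zig-zag.} Choose $\tau$ larger than the diameter of $\{U\le U(x)+1\}$. For a small $\theta>0$, build a trajectory as follows. At each time $k\theta\in(0,\tau)$, inspect the coordinate $i\equiv k$ modulo $d$, and flip $y_i$ if and only if $y_i\partial_iU>0$. Just after an inspection of $i$ we have $y_i\partial_iU\le0$, so that $y_i\partial_iU\le C\theta$ until the next one. Hence, for $\theta$ small,
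\[
\int_0^\tau\sum_i(y_i\partial_iU)_+\,\dd t\le C\theta\le\delta/2 .
\]
In particular the trajectory stays in $\{U\le U(x)+1\}$. By the choice of $\tau$, every coordinate is flipped at least once.

Keep this sequence of flipped coordinates, and let $u$ be the vector of the flipping times. The flips occur at distinct times and at positive rates. So the density of $u$ is at least $ce^{-\delta\beta}$ near the trajectory just built. The final position is affine in $u$, and its derivative with respect to a flipping time of $y_i$ is $\pm2e_i$. It is thus a submersion.
\end{proof}

\subsection{Diffusions}

Give weight $2$ to the letter $0$ and weight $1$ to the other letters, and let $\|I\|$ be the total weight of a word $I$. We work on a compact subset $\mathcal K$ of a chart of dimension $n$. For a fixed integer $L$, let
\[
\Gamma(z)=\sum_{\|I\|\le L,\ j\ge1}V_{I,j}(z)V_{I,j}(z)^T,\qquad\sigma(z)=\min\Big(1,\sqrt{\lambda_{\min}(\Gamma(z))}\Big).
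\]

\begin{lem}\label{LemHor}
For every $\delta>0$ there are $c,\kappa,R>0$ with the following property. For each $z\in\mathcal K$ with $\sigma=\sigma(z)>0$, there is $\tau\le1$ such that the ball $B(z,c\sigma^\kappa)$ is $(c\sigma^\kappa e^{-\delta\beta_s},\tau,R)$-small at time $s$, provided that $\beta_s$ is large enough and $\beta_{s+\tau}\le\beta_s+1$. If $\widetilde V=\sum_{j\ge1}c_jV_j$, the threshold for $\beta_s$ does not depend on $z$.
\end{lem}

\begin{proof}
We cut off the vector fields outside a compact neighbourhood $\mathcal K'$ of $\mathcal K$, and only use paths which stay in $\mathcal K'$. Write $\beta=\beta_s$. Suppose first that $\widetilde V=\sum c_jV_j$.

\emph{Step 1: a control.} For a path $w=(w^0,\dots,w^r)$, let
\[
S^I_t(w)=\int_{0<t_1<\dots<t_k<t}\dd w^{i_1}_{t_1}\cdots\dd w^{i_k}_{t_k},\qquad S^\emptyset_t=1,
\]
in the Stratonovich sense. We claim that there is a piecewise constant $\psi:[0,1]\to\R^r$ with $|\psi|^2\le\delta$ such that, for $\bar w_t=(t,\int_0^t\psi)$, the functions $t\mapsto S^I_t(\bar w)$, $\|I\|\le L$, are linearly independent.

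View $S_t=(S_t^I)_I$ as an element of the tensor algebra on $e_0,\dots,e_r$, truncated at weight $L$. For piecewise constant controls of arbitrary size and duration, $S_t$ is a product of factors $\exp(t_l(e_0+\sum_ja^l_je_j))$ with $t_l>0$. Such a product is a polynomial in the $t_l$, and $\prod_l(e_0+\sum_ja^l_je_j)$ is one of its coefficients. So these products span the algebra. They are also invertible. Hence, if the values of $S_t$ along a control span a proper subspace, the control can be prolonged so as to enlarge that subspace. After finitely many prolongations, the $S^I$ are independent. Rescaling the time and the size of the control multiplies each $S^I$ by a non-zero constant. This proves the claim.

Choose continuous functions $\varphi_I$ such that $\int_0^1S^{I'}_t(\bar w)\varphi_I(t)\dd t=\mathbf 1_{I=I'}$. For $u=(u_{I,j})\in\R^q$, set $\psi^u_j=\psi_j+\sum_Iu_{I,j}\varphi_I$. We restrict $u$ to a fixed ball on which $|\psi^u|^2\le2\delta$.

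\emph{Step 2: a change of measure.} Let $\tau=\lambda^2$, where $\lambda\le1$ will be chosen below, and rescale $[s,s+\tau]$ to $[0,1]$. Let $Z^{z',u}$ start from $z'$ and solve
\[
\dd Z_t=\lambda^2V_0(Z_t)\,\dd t+\lambda\sum_{j\ge1}V_j(Z_t)\circ\dd w^j_t,\qquad\dd w^j_t=\psi^u_j(t)\,\dd t+\sqrt{2\eps_{s+\tau t}}\,\dd B^j_t .
\]
Set also $w^0_t=t$. By Girsanov's theorem, the law of the rescaled process \eqref{EqDiff} is the law of $Z^{z',u}$ weighted by
\[
\Lambda^{z',u}=\exp\Big(-\int_0^1\vartheta\cdot\dd B-\frac12\int_0^1|\vartheta|^2\dd t\Big),\qquad\vartheta_j=\frac{\psi_j^u-\lambda\eps c_j(Z^{z',u})}{\sqrt{2\eps}} .
\]

Below, $O_P$ denotes a bound in probability which is uniform in $z$, $\lambda$ and the schedule. The derivatives in $(z',u)$ of $Z^{z',u}$ and of $\beta^{-1/2}\int\vartheta\cdot\dd B$ have bounded moments of all orders \cite{Kunita}. By the Sobolev embedding, the following bounds thus hold uniformly for $(z',u)$ in a fixed ball around $(z,0)$:
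\begin{itemize}
\item the derivatives of order one and two of $\Phi(z',u)=Z_1^{z',u}$ are $O_P(1)$;
\item $\sup_t|Z_t^{z',u}-z'|=O_P(\lambda)$;
\item $\ln\Lambda^{z',u}\ge-\delta\beta/2-O_P(\sqrt\beta)$.
\end{itemize}

\emph{Step 3: the Jacobian.} Take $(z',u)=(z,0)$, and let $J_t$ be the derivative of $Z_t$ with respect to its starting point. Then $J_1^{-1}=O_P(1)$ and
\[
\partial_{u_{I,j}}\Phi=\lambda J_1\int_0^1J_t^{-1}V_j(Z_t)\,\varphi_I(t)\,\dd t .
\]
For any vector field $V$, we have $\dd(J_t^{-1}V(Z_t))=\sum_{i\ge0}\lambda^{\|i\|}J_t^{-1}[V_i,V](Z_t)\circ\dd w^i_t$. Iterating this formula, uniformly in $t\le1$,
\begin{equation}\label{EqTaylor}
J_t^{-1}V_j(Z_t)=\sum_{\|I\|\le L}\lambda^{\|I\|}S^I_t(w)V_{I,j}(z)+O_P(\lambda^{L+1}).
\end{equation}
As $\beta\to\infty$, the matrix $\int_0^1S^{I'}_t(w)\varphi_I(t)\dd t$ tends to the identity in probability, uniformly in $z$, $\lambda$ and the schedule. So for $\beta$ large, with probability at least $3/4$, every unit vector $\xi$ satisfies
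\[
\big|(J_1^{-1}\partial_u\Phi)^T\xi\big|\ge\lambda\Big(\frac12\lambda^L\sigma-C\lambda^{L+1}\Big).
\]

\emph{Step 4: the minorization.} Choose $\lambda=c\sigma$ with $c$ small. For $\beta$ large, there is an event $G$ of probability at least $1/2$ on which the paths stay in $\mathcal K'$, $\Lambda^{z',u}\ge e^{-\delta\beta}$, and $\Phi$ satisfies the hypotheses of Lemma \ref{LemSub} with $\gamma=c\sigma^{L+2}$. Average Girsanov's formula over $u$. For $|z'-z|\le c\gamma^2$ and every Borel set $S$, we get
\[
\PP_{s,z'}\big(Z_{s+\tau}\in S,\ Z\text{ stays in }\mathcal K'\big)\ge ce^{-\delta\beta}\gamma^{2(q-n)}\,\E\big[\mathbf 1_G\,\mathrm{Leb}\big(S\cap B(\Phi(z,0),c\gamma^2)\big)\big].
\]
The right-hand side does not depend on $z'$, and its total mass is at least $ce^{-\delta\beta}\gamma^{2q}$. This proves the lemma with $\kappa=2q(L+2)$.

For a general $\widetilde V$, keep the drift $\lambda^2\eps\widetilde V$ in the equation of $Z^{z',u}$, and take $c_j=0$ in $\vartheta$. The only change is an additional error $O_P(1/\beta)$ in \eqref{EqTaylor}. For a fixed $z$, it is negligible when $\beta$ is large.
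\end{proof}

In particular, the property required in Assumption \ref{H2} holds at every point of $\Omega$, with $\tau\le1$.

\subsection{The singular set of an analytic diffusion}

In this section the hypotheses of Theorem \ref{T3}(b) are in force, and $\Sigma=\Z\setminus\Omega$. We use three classical facts of analytic geometry (see \cite{BM}).
\begin{itemize}
\item The ring of germs of analytic functions at a point is Noetherian.
\item Near a zero of an analytic function $\Delta$, we have $|\na\Delta|\ge c|\Delta|^\theta$ for some $\theta<1$. This is \L ojasiewicz's inequality.
\item If the germ of $\Delta$ is not zero, then locally $m(|\Delta|<x)\le Cx^{\theta'}$ for some $\theta'>0$. This follows from the Weierstrass preparation theorem.
\end{itemize}

\begin{lem}\label{LemSigma}
Near each point, for $L$ large enough, $\Sigma$ is the zero set of $\Delta=\det\Gamma$. The set $\Sigma$ has an empty interior and is invariant under the flow of $V_0$. The process started in $\Omega$ almost surely never meets $\Sigma$.
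\end{lem}

\begin{proof}
Fix a point. For $L$ large, the brackets $V_{I,j}$ with $\|I\|\le L$ generate the module of germs spanned by all the brackets. So, on a neighbourhood of the point, each $[V_i,V_{I,j}]$ with $\|I\|\le L$ is a combination of these generators with analytic coefficients. By induction the same holds for all brackets on that neighbourhood, and $\Sigma=\{\Delta=0\}$ there. The interior of $\Sigma$ is then open and closed, hence empty.

By the Cauchy--Binet formula, $\Delta$ is the sum of the squares of the determinants $\mu=\det(Y_1,\dots,Y_n)$ formed with the generators. We have
\[
V_i\mu=(\mathrm{div}\,V_i)\,\mu+\sum_l\det(Y_1,\dots,[V_i,Y_l],\dots,Y_n),
\]
which is a combination of the same determinants with analytic coefficients. Hence $|V_i\Delta|+|V_i^2\Delta|\le C\Delta$ locally, for $0\le i\le r$. This gives the invariance under $V_0$. It also shows that, locally, $\ln\Delta(Z_t)$ has bounded drift and diffusion coefficients. So it cannot reach $-\infty$.
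\end{proof}

The next lemma replaces Lemma \ref{LemPath}.

\begin{lem}\label{LemPathSing}
Let $a,R>0$ and $D>E_*(\Omega)$. There are $\eta>0$ and sets $\mathcal N_\beta$ such that the following holds if $\beta=\beta_s$ is large enough and $\beta_{s+1}\le\beta+1$. First, $m(\mathcal N_\beta)\le e^{-\eta\beta}$. Second, every bounded $f$ with $\rho_\beta(f\ne0)\le e^{-a\beta}$ satisfies
\[
\int_{\{H\le R\}\setminus\mathcal N_\beta}f^2\,\dd\rho_\beta\le e^{D\beta}\,\D_{s,s+1}(f).
\]
\end{lem}

\begin{proof}
Let $\delta>0$. Cover $\Sigma\cap\{H\le R\}$ by finitely many open coordinate balls $B$. We take them so small that, on the closed ball $2B$ of double radius, $H$ oscillates by at most $\delta$, $\Sigma=\{\Delta=0\}$, and the two inequalities recalled above hold. Note that $\sigma\ge c\sqrt\Delta$ on $2B$.

Along a unit-speed ascending gradient line of $\Delta$, the derivative of $\Delta^{1-\theta}$ is at least $c$. So we can fix $x_0>0$ such that, from any $z\in B$ with $0<\Delta(z)<x_0$, this line reaches $\{\Delta=x_0\}$ inside $2B$, after a length at most $1$. The set
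\[
\mathcal K_0=\Big(\{H\le R\}\setminus\bigcup B\Big)\ \cup\ \bigcup\big(2B\cap\{\Delta\ge x_0\}\big)
\]
is a compact subset of $\Omega$. The construction in the proof of Lemma \ref{LemPath}, with paths in $\Omega$, gives finitely many fixed chains whose first sets cover $\mathcal K_0$. They bound $\int_{\mathcal K_0}f^2\dd\rho_\beta$ by $Ce^{(E_*(\Omega)+4\delta)\beta}\D_{s,s+1}(f)$.

For $\eta_1>0$, let $\mathcal N_\beta=\bigcup\big(B\cap\{\Delta<e^{-\eta_1\beta}\}\big)$. Its measure is exponentially small. Consider $z\in B$ with $e^{-\eta_1\beta}\le\Delta(z)<x_0$. Along the gradient line issued from $z$, we have $\sigma\ge ce^{-\eta_1\beta}$. Set $\varrho=ce^{-\kappa\eta_1\beta}$. By Lemma \ref{LemHor}, the balls of radius $\varrho$ centred on this line are small, with $p=\varrho e^{-\delta\beta}$ and $\tau\le1$.

Place such balls at intervals $\varrho/2$ along the line, from $z$ to its endpoint in $\mathcal K_0$. For $\beta$ large, the last ball is contained in the first set of one of the fixed chains, and we append that chain. The resulting chain has at most $C/\varrho$ elements and overlaps $v\ge c\varrho^n$. It lies in $\{H\le H(z)+E_*(\Omega)+4\delta\}$. By Lemma \ref{LemChain},
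\[
\int_{B(z,\varrho)}f^2\,\dd\rho_\beta\le C\varrho^{-n-3}e^{(E_*(\Omega)+6\delta)\beta}\,\D_{s,s+1}(f).
\]
At most $C\varrho^{-n}$ such balls cover $\{H\le R\}\setminus(\mathcal N_\beta\cup\mathcal K_0)$. It remains to choose $\delta$ with $E_*(\Omega)+7\delta<D$, and then $\eta_1$ with $(2n+3)\kappa\eta_1\le\delta$.
\end{proof}

\section{Conclusion}\label{SecConc}

If one initial law is absolutely continuous with respect to another, the same holds for the laws of the trajectories. This lets us choose the initial law when we prove a convergence in probability, or that an event has positive probability.

\begin{proof}[Proof of Theorem \ref{T1}]
If the initial law dominates $cm$, it dominates $c\rho_{\beta_0}$. Since $W\ge0$, \eqref{EqJ} then gives
\begin{equation}\label{EqLower}
\PP(Z_t\in\cdot\,)\ge c\rho_{\beta_t}\qquad\text{for all }t\ge0 .
\end{equation}

(a) We may start from $m$. Choose $z$ with $d(z)>E$, and apply Lemma \ref{LemTrap} with $D=E$. Since $\beta_t\to\infty$, its bound is at most $1/2$ for some $s$ and all $T$. By \eqref{EqLower}, the law of $Z_s$ dominates a positive multiple of $m(\cdot\,|\,O)$.

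(b) Choose $z,D,\delta$ as in Lemma \ref{LemTrap}, with $\alpha':=(H(z)+\delta)/D<\alpha$. Let $\beta^*=(\ln T)/D$. If $\beta_T\le\beta^*$, then $\PP(Z_T\in O)\ge cT^{-\alpha'}$ by \eqref{EqLower}, and $H\ge a$ on $O$.

Otherwise, let $s$ be the first time when $\beta_s\ge\beta^*$. Either $s=0$ or $\beta_s=\beta^*$, and in both cases the law of $Z_s$ dominates $cT^{-\alpha'}m(\cdot\,|\,O)$. Moreover $\int_s^Te^{-D\beta_t}\dd t\le1$. So Lemma \ref{LemTrap} gives $\PP(H(Z_T)\ge a)\ge cT^{-\alpha'}$ for $T$ large, uniformly over the schedules.

(c) Apply Lemma \ref{LemTrap} with $D=E$, $s=0$ and $T=e^{E\beta}$. Starting from $m(\cdot\,|\,O)$, the probability of reaching $\{H<a\}$ tends to $0$. By absolute continuity, the same holds for the initial law conditioned on $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) We may start from the Gibbs law at $\beta_0$. Let $\zeta>0$. By Lemma \ref{LemF}(i) and (ii), there is $R_1$ such that, outside an event of probability $\zeta$, the law of $Z_t$ is bounded by $e^{R_1\beta_t}\rho_{\beta_t}$ for all $t$.

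For large integers $k$, let $s_k$ be the first time when $\beta=k$. Fix $D\in(E_*,E)$. Since $\sum_k(s_{k+1}-s_k)e^{-Ek}=\infty$, we have $s_{k+1}-s_k\ge e^{Dk}$ for infinitely many $k$. For such a $k$, apply Proposition \ref{PropRelax} on $[s_k,s_{k+1}]$ with $M=e^{R_1k}$ and $R=2R_1+1$. Up to a mass $\zeta+Ce^{-k}$, the law at time $s_{k+1}$ is bounded by $e^{a(k+1)/3}\rho_{k+1}$.

Apply Lemma \ref{LemF}(i) and (ii) again from that time, with $h=x=a/3$. For all $t\ge s_{k+1}$,
\[
\PP(H(Z_t)\ge a)\le\zeta+Ce^{-k}+3e^{-ak/3}.
\]
Let $k\to\infty$, and then $\zeta\to0$.

(b) Fix $\alpha<\alpha_1<\alpha_2<\alpha_3<\alpha_*$, and let $\zeta=(\alpha_1-\alpha)/3$. Let the initial law be supported in $\{H\le R_0\}$. Take $\eta<1$ such that $R_0\eta<\zeta$ and $a/\eta>\alpha+\zeta$. For $T$ large, the initial law is bounded by $T^\zeta\rho_{\beta_0}$.

Cut $[0,T]$ into $k=\lceil(\ln T)/\eta\rceil$ intervals of equal length. On each of them, the schedule increases by at most one. If $\beta$ is its value at the beginning of an interval, then $\beta/\ln T\in[\eta/2,2/\eta]$. So we can pick $R$ in a fixed finite set with
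\[
\alpha_1\ln T\le R\beta\le\alpha_2\ln T .
\]
Let $D=R/\alpha_3$. On $\{H\le R\}$ we have $d\le R/\alpha_*<D$, and $e^{D\beta}\le T^{\alpha_2/\alpha_3}\le T/k$. Hence Proposition \ref{PropRelax} applies, with $M=T^\zeta$ and with $\zeta\eta/2$ in place of $a$. It shows that the bound $T^\zeta\rho_{\beta_t}$ passes from the beginning of the interval to its end, up to a mass $CT^{2\zeta-\alpha_1}$. Therefore, for $T$ large,
\[
\PP(H(Z_T)\ge a)\le CkT^{2\zeta-\alpha_1}+T^\zeta e^{-a\beta_T}\le T^{-\alpha}.
\]

(c) Up to an arbitrarily small mass, the initial law is bounded by $e^{R_1\beta}\rho_\beta$ for some $R_1$ and all large $\beta$. Apply Proposition \ref{PropRelax} with $D=E$, $R=2R_1+1$, and $a/2$ in place of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The first assertion was proved in Section \ref{SecBasic}, and (a) follows from Lemma \ref{LemHor}. We prove (b).

\emph{Fast schedules.} Let $A$ be the set of points of $\Omega\cap\{H\le h\}$ which cannot be joined to $\{H<a\}$ in $\Omega\cap\{H<h'\}$, and let $A'=\{H\le h\}\setminus A$. By Lemma \ref{LemSigma}, the process must reach the level $h'$ to go from $A$ to $A'$. So the bound of Assumption \ref{H1} holds for these sets, as in Section \ref{SecBasic}. The proofs of Lemma \ref{LemTrap} and Theorem \ref{T1}(a) then apply with $O\subset\Omega$, and with $d_\Omega$ in place of $d$.

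\emph{Slow schedules.} The hypothesis gives $\beta_t\le C+(\ln t)/E$, hence $\beta_t'\le Ce^{-E\beta_t}$ for large $t$. Start from the Gibbs law at $\beta_0$. Let $F$ be as in Lemma \ref{LemF}, with limit $F_\infty$. By Lemma \ref{LemF}(i), $\PP(H(Z_t)>F_t+a)\le e^{-a\beta_t}$. So it is enough to show that $F_\infty=0$ almost surely.

Suppose that some $w>0$ lies in the support of the law of $F_\infty$. Fix $D\in(E_*(\Omega),E)$, and let $\eta$ be given by Lemma \ref{LemPathSing} with $a=w/3$ and $R=w+1$. Set
\[
\zeta=\tfrac1{10}\min(1,w,\eta,E-D),\qquad S=\{|H-w|\le2\zeta\}.
\]
With $s_k$ the first time when $\beta=k$, let
\[
\Theta_k=\mathbf 1_{\{F_{s_k}\le w+\zeta\}}\int_{s_k}^{s_{k+1}}\mathbf 1_S(Z_t)\,\dd\beta_t .
\]
The event $\{|F_\infty-w|<\zeta\}$ has positive probability. On this event, Lemma \ref{LemF}(iv) shows that $Z_t\in S$ except for a set of times of finite measure for $\dd\beta/\beta$. Thus $\sum_k\Theta_k=\infty$ on it. We will reach a contradiction by showing that $\sum_k\E\Theta_k<\infty$.

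By Lemma \ref{LemF}(i), the law of $Z_{s_k}$ restricted to $\{F_{s_k}\le w+\zeta\}$ is bounded by $M\rho_k$, with $M=e^{(w+\zeta)k}$. Start from this measure at time $s_k$, and use the notation \eqref{EqN} with $\ell=e^{wk/2}$. On $S$ we have $\rho_k\le e^{-(w-2\zeta)k}m$. For $t\in[s_k,s_{k+1}]$, Lemma \ref{LemPathSing}, \eqref{EqNprop} and the Cauchy--Schwarz inequality give
\begin{align*}
\int_Sg_t\,\dd\rho_{\beta_t}&\le\ell\rho_k(S)+M\rho_k(S\cap\mathcal N_{\beta_t})+\int_{S\setminus\mathcal N_{\beta_t}}f_t\,\dd\rho_{\beta_t}\\
&\le e^{(2\zeta-w/2)k}+e^{(3\zeta-\eta)k}+C\Big(e^{(D-w+2\zeta)k}\big(N(t)-N(t+1)\big)\Big)^{1/2}.
\end{align*}
Since $N$ is non-increasing and $N(s_k)\le M$,
\[
\int_{s_k}^{s_{k+1}}\big(N(t)-N(t+1)\big)\,\dd\beta_t\le Ce^{-Ek}\int_{s_k}^\infty\big(N(t)-N(t+1)\big)\,\dd t\le Ce^{-Ek}M .
\]
Integrate \eqref{EqUnweight} with respect to $\dd\beta_t$, which is a probability measure on $[s_k,s_{k+1}]$. We obtain
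\[
\E\Theta_k\le C\Big(e^{(2\zeta-w/2)k}+e^{(3\zeta-\eta)k}+e^{(3\zeta+D-E)k/2}+e^{(\zeta-1)k}\Big),
\]
which is summable.

\emph{Codimension two.} An analytic set of codimension at least two disconnects no connected open set. So a path with endpoints in $\Omega$ can be replaced by a path in $\Omega$ which lies in any given neighbourhood of it. Hence $d_\Omega=d$ on $\Omega$. As $d$ is continuous and $\Omega$ is dense, $E_*(\Omega)=E_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorPartial}]
Equation \eqref{EqPartial} defines an analytic Gibbs diffusion for $H=U+|y|^2/2$, with $\widetilde V=0$, $V_j=\partial_{y_j}$ for $j\le k$, and $L_\eps H\le k\eps$. The linear span of the brackets $V_{I,j}$ is a Lie algebra, stable under $[V_0,\cdot\,]$. It contains $\partial_{y_j}$ and $\partial_{x_j}$ for $j\le k$. So it contains the fields $\na\partial_{x'}^\iota U\cdot\na_y$ for all multi-indices $\iota\ne0$.

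By hypothesis and analyticity, the vectors $\na_{x''}\partial_{x'}^\iota U$ span $\R^{d-k}$ at one point. They therefore span it outside the zero set of a non-zero analytic function $g(x)$. Where $g\ne0$, the $\mathcal C^\infty$-module generated by the brackets contains all the $\partial_{y_i}$. Taking brackets with $V_0$, it also contains all the $\partial_{x_i}$. Hence $\Sigma\subset\{g=0\}\times\R^d$.

If $\Sigma$ had codimension one, it would contain an open subset of $\mathcal M\times\R^d$ for some hypersurface $\mathcal M\subset\R^d$. The field $V_0$, whose $x$-component is $y$, is not tangent to such a set. This contradicts Lemma \ref{LemSigma}. So $E_*(\Omega)=E_*$, and Theorem \ref{T3}(b) concludes.
\end{proof}

\end{document}
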